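\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\Be}{B_{\mathrm{ext}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal{D}}

\title[Magnetic confinement without symmetry]{Global magnetic confinement for the 2D relativistic Vlasov--Maxwell system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global classical solutions for a magnetically confined Vlasov--Maxwell plasma are known when the solution depends on a single space variable. We remove the symmetry assumption in two dimensions. In every smooth bounded planar domain with a perfectly conducting wall, an external magnetic field that grows like $\dist(x,\partial\Omega)^{-\alpha}$, $\alpha>3$, keeps the plasma off the wall for all time, and smooth data of any size give a unique global smooth solution.
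\end{abstract}

\maketitle

\section{Introduction}

A magnetic field that is very strong near the wall of a container turns charged particles back before they arrive there. A basic question in kinetic theory is whether this mechanism survives the fields that the particles themselves create. For the Vlasov--Poisson system it does so in several geometries, by work of Caprino, Cavallaro and Marchioro \cite{CCM1,CCM2}. The relativistic Vlasov--Maxwell system (RVM) has an additional feedback. Particles radiate as they turn, the radiation pushes other particles into the region of stronger field, and these radiate more.

Nguyen, Nguyen and Strauss \cite{NNS} proved global existence and confinement for the 1.5D RVM on an interval. For the same model, Zhang \cite{Z} obtained field estimates that do not depend on the thickness of the magnetic layer, and showed that a thin layer acts as a specularly reflecting wall. Jang, Strain and Wong \cite{JSW} proved global existence and confinement for axisymmetric solutions of the 2D RVM in an annulus, as a step towards more general geometries. In all three papers the unknowns depend on one space variable, so the Maxwell equations can be integrated along two families of characteristic lines. To our knowledge, the large data confinement problem has remained open for solutions that depend on two space variables, even in a disc.

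In the whole plane and with no external field, global regularity is due to Glassey and Schaeffer \cite{GSc}; see also Luk and Strain \cite{LS}. A recent preprint \cite{O} announces global regularity for the three-dimensional Cauchy problem. These statements involve neither a wall nor a singular external field, and we do not use them. When particles are allowed to hit the wall, global weak solutions exist \cite{G1}, but singularities can form even on a half line \cite{G2}.

In this paper we solve the confinement problem for the 2D RVM with no symmetry of the domain or of the data. Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and unit tangent $\tau$, and let $d(x)=\dist(x,\partial\Omega)$. For $v\in\R^2$ put $\jv=\sqrt{1+|v|^2}$, $\hat v=v/\jv$ and $v^\perp=(-v_2,v_1)$. The particle density $f(t,x,v)\ge0$ satisfies
\begin{equation}\label{Vlasov}
\partial_tf+\hat v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=E-(B+\Be)\hat v^\perp .
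\end{equation}
The internal field $U=(E,B)=(E_1,E_2,B)$ satisfies the Maxwell system with the boundary condition of a perfect conductor:
\begin{equation}\label{Maxwell}
\begin{gathered}
\partial_tE=-\nabla^\perp B-j,\qquad \partial_tB=-\nabla^\perp\cdot E,\qquad \dv E=\rho\quad\text{in }\Omega,\\
E\cdot\tau=0\quad\text{on }\partial\Omega .
\end{gathered}
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$, $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$. We assume that $\Be\in C^\infty(\Omega)$ and that, near $\partial\Omega$,
\begin{equation}\label{Bext}
C_0^{-1}d^{-\alpha}\le|\Be|\le C_0d^{-\alpha},\qquad |\nabla^\perp d\cdot\nabla\Be|\le C_0d^{-\alpha}.
\end{equation}
For example, $\Be$ may equal $b(x)d(x)^{-\alpha}$ near the wall, with $b\in C^\infty(\overline\Omega)$ nowhere zero on $\partial\Omega$.

\begin{theorem}\label{main}
Assume \eqref{Bext} with $\alpha>3$. Let $0\le f_0\in C_c^\infty(\Omega\times\R^2)$, and let $U_0\in C^\infty(\overline\Omega)^3$ satisfy the compatibility conditions \eqref{data}. Then \eqref{Vlasov}--\eqref{Maxwell} has a unique confined smooth solution on $[0,\infty)$ with these data, in the sense of Definition \ref{def}. Moreover,
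\begin{equation}\label{mainbound}
|v|+d(x)^{1-\alpha}\le Ce^{Ct}\qquad\text{for all }t\ge0,\ (x,v)\in\supp f(t).
\end{equation}
The constant depends only on $\Omega$, $\Be$, $\supp f_0$, $\|f_0\|_{L^\infty}$ and $\|U_0\|_{H^2}$.
\end{theorem}

On a given time interval a finite external field suffices. If a vacuum layer separates $\Omega$ from the conductor, then $\alpha>2$ suffices. These variants are in Section \ref{Finite}, and a plasma of ions and electrons is treated in Section \ref{Two}.

The proof starts from the mechanism of \cite[Lemmas 3.2 and 3.4]{Z}, which builds on \cite{NNS}. The magnetic layer plays the part of a wall, and the tangential canonical momentum limits the flux that a particle can cross. After the splitting of derivatives of Glassey and Strauss \cite{GSt}, the external field enters the equations for $E_2\pm B$ undifferentiated and only on the support of $f$, where the flux bound controls it.

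We apply this one-dimensional splitting to the plane waves of every direction, and damp it for particles that travel almost with the wave. Suppose that the momenta and the fluxes crossed are at most $P$. We find that the field is the sum of a part of size $P^{3/4}$ in $L^\infty$ and a superposition of vacuum fields of size about $P^{3/4}$ in $H^{1/2}$. An $H^{1/2}$ field need not be bounded. However, the Lorentz force of such a vacuum field is integrable along every curve of speed less than one. Since reflection at the conductor preserves Sobolev regularity, no description of the reflected waves is needed. The outcome is an inequality $P\le C_TP^\sigma$ with $\sigma<1$.

Several of the tools have a history. The gain of regularity that comes from particles being slower than light is the nonresonant smoothing of Bouchut, Golse and Pallard \cite{BGP}. Damping a small denominator at a scale that depends on the frequency is the usual method for velocity averages \cite{DL}. Integrating the field along trajectories is an idea of Klainerman and Staffilani \cite{KS} and of Pallard \cite{P}. Our continuation lemma is a version for bounded domains of the criterion in \cite{GSt}, closed by a logarithmic inequality as in \cite{BKM}.

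Section \ref{Setup} fixes the setting. Section \ref{Bounds} reduces confinement to a bound on the force along trajectories. The field is split in Section \ref{Splitting}. The force of a vacuum field is estimated in the whole plane in Section \ref{Free}, and in $\Omega$ in Section \ref{Wall}. Theorem \ref{main} is proved in Section \ref{Proof}. The appendix contains two standard lemmas.

We do not claim that the condition $\alpha>3$ is sharp, and the one-dimensional results allow slower growth. Our bounds are also not uniform under the thin-layer scaling of \cite{Z}. These questions, and confinement for the 2.5D and 3D systems, are not settled here.

\section{Setup}\label{Setup}

The evolution equations in \eqref{Maxwell} read
\[
(\partial_t-M)U=-(j,0),\qquad M(E,B):=(-\nabla^\perp B,\,-\nabla^\perp\cdot E).
\]
With the condition $E\cdot\tau=0$, the operator $M$ is skew-adjoint on $L^2(\Omega)^3$. Its unitary group $e^{tM}$ leaves $\dv E$ unchanged. The compatibility conditions on the data are
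\begin{equation}\label{data}
\dv E_0=\rho_0:=\int f_0\,dv,\qquad U_0\in\operatorname{Dom}(M^k)\quad\text{for all }k.
\end{equation}
The second one says that the electric part of each $M^kU_0$ is normal to $\partial\Omega$. For any $f_0$ one may take $E_0=\nabla\phi+\nabla^\perp h$, where $\Delta\phi=\rho_0$, $\phi|_{\partial\Omega}=0$, and $h,B_0\in C_c^\infty(\Omega)$ are arbitrary.

\begin{definition}\label{def}
A confined smooth solution on a time interval $I$ is a solution with $f\in C^\infty(I\times\Omega\times\R^2)$ and $U\in C^\infty(I\times\overline\Omega)^3$ such that, on each compact subinterval of $I$, the supports of $f(t)$ lie in one compact subset of $\Omega\times\R^2$.
\end{definition}

We extend $f$, $Ff$, $\rho$ and $j$ by zero to $x\in\R^2$. By Lemma \ref{local}, there is a unique confined smooth solution on a maximal interval $[0,T_*)$.

We use the classical div--curl estimate \cite[Chapter IX]{DaL}. If $k\ge1$, $E\in L^2(\Omega)^2$, both $\dv E$ and $\nabla^\perp\cdot E$ are in $H^{k-1}(\Omega)$, and $E\cdot\tau=0$, then $E\in H^k(\Omega)^2$ and
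\[
\|E\|_{H^k}\le C_k\big(\|E\|_{L^2}+\|\dv E\|_{H^{k-1}}+\|\nabla^\perp\cdot E\|_{H^{k-1}}\big).
\]
Let $\mathcal X^k=\{U\in\operatorname{Dom}(M^k):\dv E\in H^{k-1}\}$. The electric part of $MU$ is divergence free. By induction, the $H^k$ norm on $\mathcal X^k$ is therefore equivalent to $\sum_{i\le k}\|M^iU\|_{L^2}+\|\dv E\|_{H^{k-1}}$. The group conserves this quantity, so
\begin{equation}\label{group}
\|e^{tM}W\|_{H^k(\Omega)}\le C_k\|W\|_{H^k(\Omega)},\qquad W\in\mathcal X^k,\ t\in\R .
\end{equation}
The interpolation space $[L^2(\Omega),H^1_0(\Omega)]_{1/2}$ consists of the functions whose extension by zero is in $H^{1/2}(\R^2)$ \cite[Chapter 1, \S11]{LM}. Interpolating between $L^2$ and the case $k=1$ gives
\begin{equation}\label{grouphalf}
\|e^{tM}W\|_{H^{1/2}(\Omega)}\le C\|W\|_{H^{1/2}(\R^2)},\qquad W\in C_c^\infty(\Omega)^3 .
\end{equation}

On $\R^2$ we write $H^\infty=\bigcap_kH^k$, $D=-i\nabla_x$ and $\omega=\xi/|\xi|$. We often use the embedding $\dot H^{1/2}\subset L^4$. For a complex-valued function $g$ define the real field
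\[
\Pi g=\big(\re\,\omega^\perp(D)g,\ \re g\big).
\]
Its electric part is divergence free. Since $\nabla^\perp=i|D|\omega^\perp(D)$,
\begin{equation}\label{MPi}
M\Pi g=\Pi(-i|D|g).
\end{equation}
The operator $\omega^\perp(D)$ sends real functions to purely imaginary ones. Hence every real field decomposes as
\begin{equation}\label{Helm}
(E,B)=(\nabla\Delta^{-1}\dv E,\,0)+\Pi\big(\omega^\perp(D)\cdot E+B\big).
\end{equation}
For $\omega=(1,0)$, the argument of $\Pi$ is the quantity $E_2+B$ of the 1.5D model.

For a field $W=(E,B)$ and a $C^1$ curve $X(t)$, the Lorentz force along the curve is
\[
L_X[W](t)=E(t,X(t))-B(t,X(t))\,\dot X(t)^\perp .
\]
Unless stated otherwise, the constants in $\lesssim$ depend only on the quantities listed in Theorem \ref{main} and on a small exponent $\varepsilon$. They do not depend on time or on the parameters $P,\Lambda,\delta$ introduced below.

\section{Bounds for the Momentum and the Distance to the Wall}\label{Bounds}

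In Sections \ref{Bounds}--\ref{Wall}, $(f,U)$ is a confined smooth solution on $[0,T]$. A trajectory is a solution of
\begin{equation}\label{ODE}
\dot X=\hat V,\qquad \dot V=L_X[U]-\Be(X)\hat V^\perp
\end{equation}
that starts in $\supp f_0$. The density is constant along trajectories, and they fill its support.

\begin{lemma}\label{energy}
For $0\le t\le T$,
\[
\|f\|_{L^\infty}+\|\jv^{1/2}f\|_{L^2_{x,v}}+\|U\|_{L^2(\Omega)}+\|\rho\|_{L^{3/2}}\lesssim1 .
\]
\end{lemma}

\begin{proof}
The norm $\|f\|_{L^\infty}$ is conserved. So is the energy $\iint\jv f+\frac12\int|U|^2$, because $\Be$ does no work, $f$ vanishes near the wall, and $E\cdot\tau=0$. This bounds the first three terms. With $e=\int\jv f\,dv$ we have $\rho\lesssim R^2+e/R$ for all $R>0$. Thus $\rho\lesssim e^{2/3}$.
\end{proof}

Without symmetry, the canonical momentum of \cite{NNS,Z} obeys a linear differential inequality, which is enough for our purpose.

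\begin{lemma}\label{confine}
Every trajectory satisfies, for $0\le t\le T$,
\[
|V(t)|+d(X(t))^{1-\alpha}\lesssim e^{CT}A,\qquad A:=1+\int_0^T|L_X[U]|\,dt .
\]
\end{lemma}

\begin{proof}
The last term of \eqref{ODE} is orthogonal to $V$, so $|V|\lesssim A$.

Parametrize each component of $\partial\Omega$ by arc length $s\mapsto\Gamma(s)$, oriented so that $\tau=\Gamma'$ and $\tau^\perp$ points inward. Use the coordinates $x=\Gamma(s)+n\tau(s)^\perp$ for $0<n\le n_0$. Then $n=d(x)$ and $\partial_sx=J\tau$ with $J$ smooth. Fix $n_0<1$ so small that $\frac12\le J\le2$ and \eqref{Bext} hold in this collar, and $d>n_0$ on $\supp f_0$. Put
\[
\psi(s,n)=\int_n^{n_0}(J\Be)(s,n')\,dn' .
\]
On each component of the collar $\Be$ has one sign. Hence \eqref{Bext} gives
\begin{equation}\label{psi}
|\partial_s\psi|\lesssim|\psi|,\qquad n^{1-\alpha}\lesssim1+|\psi| .
\end{equation}

While $X$ is in the collar, let $p=JV\cdot\tau+\psi(X)$. We have $\hat V=J\dot s\,\tau+\dot n\,\tau^\perp$, so $\hat V^\perp\cdot\tau=-\dot n$. The external force contributes $J\Be\dot n$ to $\dot p$, and this cancels $\dot n\,\partial_n\psi$. Therefore
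\[
\dot p=J\tau\cdot L_X[U]+V\cdot\frac{d}{dt}(J\tau)+\dot s\,\partial_s\psi .
\]
By \eqref{psi}, $|\dot p|\lesssim|L_X[U]|+A+|p|$.

If $d(X(t))<n_0$, let $t_0<t$ be the last earlier time at which $d(X)=n_0$. Then $|p(t_0)|\lesssim A$. Gronwall's inequality gives $|p(t)|\lesssim e^{CT}A$, and the same bound follows for $\psi(X(t))$. Now use \eqref{psi}.
\end{proof}

\section{Splitting of the Electromagnetic Field}\label{Splitting}

Fix $P\ge2$ and $0<\delta\le n_0$ such that
\begin{equation}\label{support}
|v|\le P\quad\text{and}\quad d(x)\ge\delta\qquad\text{on }\supp f(t),\quad0\le t\le T .
\end{equation}
Let $\chi\in C_c^\infty(\Omega)$ be given by $\chi=\chi_0(d/\delta)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$.

By a \emph{splitting} we mean a pair $u\in C^1([0,T];H^\infty)$, $w\in C([0,T];H^\infty)$ of complex-valued functions on the whole plane with
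\begin{equation}\label{split}
(\partial_t+i|D|)u+w=-\omega^\perp(D)\cdot j .
\end{equation}
To a splitting we attach the real fields
\begin{equation}\label{KS}
K=\big(\nabla\Delta^{-1}(\rho-\rho_0),\,0\big)+\Pi u,\qquad S=\Pi w .
\end{equation}

\begin{lemma}\label{represent}
For every splitting,
\begin{equation}\label{Duhamel}
\begin{split}
U(t)={}&\chi K(t)+e^{tM}\big(U_0-\chi K(0)\big)\\
&+\int_0^te^{(t-s)M}\big(\chi S+[M,\chi]K\big)(s)\,ds .
\end{split}
\end{equation}
The fields $\chi K(0)$ and $\chi S+[M,\chi]K$ belong to $C_c^\infty(\Omega)^3$, and their electric parts are divergence free in $\{d>\delta/2\}$.
\end{lemma}

\begin{proof}
By \eqref{MPi}, \eqref{Helm}, \eqref{split} and $\partial_t\rho=-\dv j$,
\[
(\partial_t-M)K+S=-(\nabla\Delta^{-1}\dv j,\,0)-\Pi\big(\omega^\perp(D)\cdot j\big)=-(j,0).
\]
Since $\chi j=j$, it follows that $(\partial_t-M)(U-\chi K)=\chi S+[M,\chi]K$. The field $U-\chi K$ satisfies the boundary condition, so \eqref{Duhamel} is Duhamel's formula. The commutator $[M,\chi]$ is multiplication by a matrix with entries $0$ or $\pm\partial_i\chi$. In $\{d>\delta/2\}$ the two fields thus equal $\Pi u(0)$ and $\Pi w$.
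\end{proof}

To construct splittings, write
\[
a[g]=\int a(D,v)g(\cdot,v)\,dv,\qquad \cD=\partial_t+\hat v\cdot\nabla_x,\qquad \kappa=1-\omega\cdot\hat v,
\]
where $a(\xi,v)$ is a Fourier multiplier in $x$. A scalar product is understood if $a$ and $g$ are vectors. The Vlasov equation is $\cD f=-\nabla_v\cdot(Ff)$. The Fourier transform and an integration by parts in $v$ give
\begin{equation}\label{identity}
\begin{split}
(\partial_t+i|D|)\,a[g]&=(i|\xi|\kappa a)[g]+a[\cD g],\\
a[\cD f]&=(\nabla_va)[Ff].
\end{split}
\end{equation}
The choice $a=i\,\omega^\perp\cdot\hat v/(|\xi|\kappa)$ corresponds to the kernel $\hat v_2/(1-\hat v_1)$ in \cite[Lemma 3.4]{Z}. Its denominator can be as small as $P^{-2}$, and we damp it as follows.

\begin{lemma}\label{key}
Assume \eqref{support}. Let $P^{3/2}\le\Lambda\le P^2$, and suppose that $|\Be|\lesssim\Lambda$ on the support of $f$. There is a splitting for which, on $[0,T]$,
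\begin{equation}\label{keybounds}
\|S\|_{\dot H^{1/2}}\lesssim(\Lambda\log P)^{1/2},\qquad
\|K\|_{\dot H^{1/2}}\lesssim P^{1/4},\qquad
\|K\|_{L^\infty}\lesssim P^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\gamma=\Big(\frac{\Lambda}{|\xi|\jv}\Big)^{2/3},\qquad
m=\frac{i\,\omega^\perp\cdot\hat v}{|\xi|(\kappa+\gamma)},\qquad
r=\frac{\gamma\,\omega^\perp\cdot\hat v}{\kappa+\gamma}.
\]
Then $i|\xi|\kappa m=-\omega^\perp\cdot\hat v+r$. By \eqref{identity}, the pair
\begin{equation}\label{uw}
u=m[f],\qquad w=-r[f]-(\nabla_vm)[Ff]
\end{equation}
satisfies \eqref{split}. For $|v|\le P$ the three symbols are bounded for $|\xi|\ge1$ and are $O(|\xi|^{-1/3})$ near $\xi=0$. Since $f$ and $Ff$ are smooth with compact support, $u$ and $w$ have the required regularity.

\smallskip\noindent\emph{Estimates of the symbols.}
We have
\begin{equation}\label{null}
|\omega^\perp\cdot\hat v|^2\le|\omega-\hat v|^2\le2\kappa .
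\end{equation}
Also $\nabla_v\kappa=-\big(\omega-(\omega\cdot\hat v)\hat v\big)/\jv$, and $|\omega-(\omega\cdot\hat v)\hat v|^2\le1-(\omega\cdot\hat v)^2\le2\kappa$. Together with $|\nabla_v\hat v|\lesssim1/\jv$ and $|\nabla_v\gamma|\le\gamma/\jv$, this yields
\begin{equation}\label{symbols}
|r|^2\lesssim\frac{\gamma^2}{\kappa+\gamma},\qquad
|m|+\jv|\nabla_vm|\lesssim\frac1{|\xi|(\kappa+\gamma)} .
\end{equation}
Let $\theta\in[-\pi,\pi]$ be the angle between $\xi$ and $v$. Then $\kappa\ge\min(1,1-\cos\theta)\gtrsim\theta^2$, and $\gamma$ does not depend on $\theta$. Hence
\begin{equation}\label{angle}
\int_{-\pi}^\pi(\kappa+\gamma)^{-l}\,d\theta\lesssim\gamma^{1/2-l},\qquad l=1,2,3 .
\end{equation}

\smallskip\noindent\emph{Estimates in $\dot H^{1/2}$.}
For $g$ supported in $|v|\le P$, the Cauchy--Schwarz inequality in $v$ and Plancherel's theorem give
\[
\|a[g]\|_{\dot H^{1/2}}^2\lesssim I(a)\,\|\jv^{1/2}g\|_{L^2_{x,v}}^2,\qquad
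I(a):=\sup_\xi\,|\xi|\int_{|v|\le P}|a|^2\,\frac{dv}{\jv}.
\]
In polar coordinates $dv/\jv\le d|v|\,d\theta$. By \eqref{symbols} and \eqref{angle},
\begin{align*}
I(r)&\lesssim\sup_\xi\,|\xi|\int_0^P\gamma^{3/2}\,d|v|\lesssim\Lambda\log P,\\
I(\nabla_vm)&\lesssim\sup_\xi\,\frac1{|\xi|}\int_0^P\jv^{-2}\gamma^{-3/2}\,d|v|\lesssim\frac{\log P}{\Lambda},\\
I(m)&\lesssim\sup_\xi\,\frac1{|\xi|}\int_0^P\gamma^{-3/2}\,d|v|\lesssim\frac{P^2}{\Lambda}\le P^{1/2}.
\end{align*}
By Lemma \ref{energy},
\[
\|\jv^{1/2}Ff\|_{L^2}\lesssim P^{3/2}\|f\|_{L^\infty}\|U\|_{L^2}+\Lambda\|\jv^{1/2}f\|_{L^2}\lesssim\Lambda .
\]
Consequently $\|w\|_{\dot H^{1/2}}^2\lesssim\Lambda\log P$ and $\|u\|_{\dot H^{1/2}}\lesssim P^{1/4}$. The $\dot H^{1/2}$ norm of the Coulomb term in \eqref{KS} is at most $C\|\rho-\rho_0\|_{L^{4/3}}\lesssim1$. This proves the first two bounds in \eqref{keybounds}.

\smallskip\noindent\emph{Estimate in $L^\infty$.}
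We have $\|\rho\|_{L^\infty}\lesssim P^2$ and $\|\rho\|_{L^{3/2}}\lesssim1$. Cutting the kernel $|x|^{-1}$ at radius $R$ bounds the Coulomb term by $C(RP^2+R^{-1/3})$. For $R=P^{-3/2}$ this is $CP^{1/2}$.

It remains to bound $q[f]$, where $q$ is $m$ or a component of $\omega^\perp m$. Use a smooth dyadic partition of unity to write $q=\sum_{\lambda\in2^{\mathbb Z}}q_\lambda$, with $|\xi|\sim\lambda$ on the support of $q_\lambda$. Put $\gamma_\lambda=(\Lambda/(\lambda\jv))^{2/3}$. By \eqref{null}, $|q_\lambda|\lesssim\lambda^{-1}(\kappa+\gamma_\lambda)^{-1/2}$. So \eqref{angle} gives
\begin{equation}\label{qL2}
\|q_\lambda(\cdot,v)\|_{L^2_\xi}\lesssim\gamma_\lambda^{-1/4}.
\end{equation}
By the Cauchy--Schwarz inequality in $(\xi,v)$, Lemma \ref{energy} and $\Lambda\ge P^{3/2}$,
\begin{equation}\label{low}
\begin{split}
\|q_\lambda[f]\|_{L^\infty}&\lesssim\Big(\int_{|v|\le P}\gamma_\lambda^{-1/2}\frac{dv}{\jv}\Big)^{1/2}\\
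&\lesssim P^{1/2}(\lambda P/\Lambda)^{1/6}\le P^{5/12}\lambda^{1/6}.
\end{split}
\end{equation}

Now let $\lambda>P^2$, so that $\gamma_\lambda\le1$. On the support of $q_\lambda$,
\[
|\nabla_\xi\kappa|\lesssim\kappa^{1/2}\lambda^{-1},\qquad|\nabla_\xi^2\kappa|\lesssim\lambda^{-2},\qquad|\nabla_\xi^l\gamma|\lesssim\gamma_\lambda\lambda^{-l}.
\]
Thus each of the first two derivatives of $q_\lambda$ costs at most a factor $C\lambda^{-1}(\kappa+\gamma_\lambda)^{-1/2}$. We get $|\nabla_\xi^2q_\lambda|\lesssim\lambda^{-3}(\kappa+\gamma_\lambda)^{-3/2}$, and by \eqref{angle},
\[
\|\nabla_\xi^2q_\lambda(\cdot,v)\|_{L^2_\xi}\lesssim\lambda^{-2}\gamma_\lambda^{-5/4}.
\]
Every function $h$ on $\R^2$ satisfies $\|h\|_{L^1}\lesssim\|h\|_{L^2}^{1/2}\||x|^2h\|_{L^2}^{1/2}$. With \eqref{qL2}, this shows that the convolution kernel of $q_\lambda(D,v)$ has $L^1$ norm at most
\[
C\lambda^{-1}\gamma_\lambda^{-3/4}=C\big(\jv/(\lambda\Lambda)\big)^{1/2}.
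\]
Since $f$ is bounded, integration over $|v|\le P$ gives
\begin{equation}\label{high}
\|q_\lambda[f]\|_{L^\infty}\lesssim P^{5/2}(\lambda\Lambda)^{-1/2}\le P^{7/4}\lambda^{-1/2}.
\end{equation}
Sum \eqref{low} over $\lambda\le P^2$ and \eqref{high} over $\lambda>P^2$. Both sums are $O(P^{3/4})$.
\end{proof}

\section{The Force along Trajectories without the Wall}\label{Free}

We first consider a vacuum field in the whole plane. A particle can stay for a long time in one phase of a plane wave only by moving almost with it, and then the electric and magnetic forces almost cancel. The next lemma uses this balance.

\begin{lemma}\label{trace}
Let $g\in H^\infty(\R^2)$ and $W(t)=\Pi e^{-it|D|}g$. For every interval $I$ and every $C^1$ curve $X:I\to\R^2$ with $|\dot X|<1$,
\[
\|L_X[W]\|_{L^2(I)}\le C\|g\|_{\dot H^{1/2}},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $\omega\in S^1$ put $g_\omega(z)=\int_0^\infty e^{-i\lambda z}\,\widehat g(\lambda\omega)\,\lambda\,d\lambda$. Fourier inversion in polar coordinates gives
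\[
L_X[W](t)=\frac1{(2\pi)^2}\re\int_{S^1}\big(\omega-\dot X(t)\big)^\perp g_\omega\big(t-\omega\cdot X(t)\big)\,d\omega .
\]
The phase $z(t)=t-\omega\cdot X(t)$ is strictly increasing, and $|\omega-\dot X|^2\le2(1-\omega\cdot\dot X)=2\dot z$. Hence
\[
\int_I|\omega-\dot X|^2\,|g_\omega(z(t))|^2\,dt\le2\|g_\omega\|_{L^2(\R)}^2=4\pi\int_0^\infty|\widehat g(\lambda\omega)|^2\lambda^2\,d\lambda .
\]
The integral of the right side over $S^1$ is a constant times $\|g\|_{\dot H^{1/2}}^2$. The Cauchy--Schwarz inequality in $\omega$ finishes the proof.
\end{proof}

\noindent\emph{Remark.} The estimate involves neither the momentum nor the acceleration of the particle. It is therefore unaffected by the fast gyration in the external field.

\section{The Force along Trajectories with the Wall}\label{Wall}

Over a short time, a particle away from the wall cannot distinguish a vacuum field in $\Omega$ from one in the whole plane.

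\begin{lemma}\label{tracewall}
Let $W_0\in C_c^\infty(\Omega)^3$ be real, with electric part divergence free in $\{d>\delta/2\}$. Let $0\le s\le T$ and $W(t)=e^{(t-s)M}W_0$. If $X:[s,T]\to\{x\in\Omega:d(x)\ge\delta\}$ is $C^1$ with $|\dot X|<1$, then
\[
\int_s^T|L_X[W]|\,dt\lesssim(1+T)\,\delta^{-1/2}\|W_0\|_{H^{1/2}(\R^2)} .
\]
\end{lemma}

\begin{proof}
Divide $[s,T]$ into at most $1+4T/\delta$ intervals of length at most $\delta/4$. Let $I$ be one of them, $t_0$ its left endpoint, and $x_0=X(t_0)$. By \eqref{group} and \eqref{grouphalf}, $W(t_0)$ has a real extension $\widetilde W\in H^\infty(\R^2)^3$ with $\|\widetilde W\|_{H^{1/2}}\lesssim\|W_0\|_{H^{1/2}}$. Write $\widetilde W=(E_L,0)+\Pi g$ as in \eqref{Helm}. The vacuum solution in the whole plane with this value at time $t_0$ is
\[
(E_L,0)+\Pi e^{-i(t-t_0)|D|}g .
\]
By finite speed of propagation it equals $W$ in the cone $|x-x_0|<\delta-(t-t_0)$. This cone contains $(t,X(t))$ for $t\in I$, because $|X(t)-x_0|\le\delta/4$.

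The group preserves the divergence of the electric field. So $E_L$ is both curl free and divergence free in the disc $|x-x_0|<\delta/2$, and hence harmonic there. The mean value property gives, for $t\in I$,
\[
|E_L(X(t))|\lesssim\delta^{-1/2}\|E_L\|_{L^4}\lesssim\delta^{-1/2}\|W_0\|_{H^{1/2}} .
\]
For the other term we use Lemma \ref{trace} and the Cauchy--Schwarz inequality in $t$. Together they give $\int_I|L_X[W]|\,dt\lesssim\delta^{1/2}\|W_0\|_{H^{1/2}}$. Now sum over the intervals.
\end{proof}

\begin{corollary}\label{force}
Under the assumptions of Lemma \ref{key}, for $0<\varepsilon<\frac12$, every trajectory satisfies
\[
\int_0^T|L_X[U]|\,dt\lesssim(1+T)^2\,\delta^{-1/2-\varepsilon}\big((\Lambda\log P)^{1/2}+\delta^{-1}P^{1/4}\big).
\]
\end{corollary}

\begin{proof}
Insert the splitting of Lemma \ref{key} in \eqref{Duhamel}. We have $\|\chi K\|_{L^\infty}\lesssim P^{3/4}\le\Lambda^{1/2}$. By \eqref{group} with $k=2$, we also have $\|e^{tM}U_0\|_{L^\infty}\lesssim1$. These two terms satisfy the claimed bound.

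Lemma \ref{cutoff}, applied to $\chi$ and to $\delta\,\partial_i\chi$, gives
\begin{multline*}
\|\chi K(0)\|_{H^{1/2}}+\|(\chi S+[M,\chi]K)(s)\|_{H^{1/2}}\\
\lesssim\delta^{-\varepsilon}\big((\Lambda\log P)^{1/2}+\delta^{-1}P^{1/4}\big).
\end{multline*}
By Lemma \ref{represent}, both fields satisfy the hypotheses of Lemma \ref{tracewall}. Apply that lemma to each, and integrate the second estimate over $s\in[0,T]$.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

The last ingredient is that a solution can break down only if its support leaves every compact set.

\begin{lemma}\label{continue}
Let $(f,U)$ be a confined smooth solution on $[0,T_*)$ with $T_*<\infty$. If the supports of $f(t)$, $t<T_*$, lie in one compact subset of $\Omega\times\R^2$, then the solution extends beyond $T_*$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T_*)$ be the maximal interval of existence and let $T<T_*$. Define
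\[
P=2+n_0^{1-\alpha}+\sup_{0\le t\le T}\ \sup_{\supp f(t)}\big(|v|+d(x)^{1-\alpha}\big),\qquad\delta=P^{-1/(\alpha-1)} .
\]
Then $P$ is finite and \eqref{support} holds. Since $\alpha>3$, we have $\delta^{-1}\le P^{1/2}$, and on the support of $f$,
\[
|\Be|\lesssim\delta^{-\alpha}=P^{\alpha/(\alpha-1)}\le P^{3/2}.
\]
We may therefore use Corollary \ref{force} with $\Lambda=P^{3/2}$. Combine it with Lemma \ref{confine} and take the supremum over all trajectories. This gives
\[
P\lesssim e^{CT}P^\sigma,\qquad\sigma=\frac34+\frac{1/2+\varepsilon}{\alpha-1}+\varepsilon .
\]
Because $\alpha>3$, we can fix $\varepsilon$ so that $\sigma<1$. Thus $P\le Ce^{CT}$ with a new constant, which is \eqref{mainbound} on $[0,T_*)$. By Lemma \ref{continue}, $T_*=\infty$. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{continue}]
Fix $P$, $\delta$ and $\chi$ so that \eqref{support} holds on $[0,T_*)$. In this proof the constants may also depend on $P$, $\delta$, $T_*$, the order $k$ and all norms of the data. For $|v|\le P$ we now have $\kappa\gtrsim1$, so no damping is needed.

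Let $\varphi\in C_c^\infty(\R^2)$ equal $1$ near the origin, and put
\[
a_1=(1-\varphi(\xi))\frac{i\,\omega^\perp\cdot\hat v}{|\xi|\kappa},\qquad
a_2=\frac{\nabla_va_1}{i|\xi|\kappa},\qquad
w_0=-\varphi(D)\,\omega^\perp(D)\cdot j .
\]
The functions $a_1$ and $a_2$, and their $v$-derivatives, are smooth symbols of orders $-1$ and $-2$ that vanish near $\xi=0$. The function $w_0$ is bounded in every $H^k$. By \eqref{identity}, the following are two splittings:
\begin{align}
u_1&=a_1[f],&w_1&=w_0-(\nabla_va_1)[Ff],\label{first}\\
u_2&=a_1[f]-a_2[Ff],&w_2&=w_0+a_2[\cD(Ff)].\label{second}
\end{align}

\smallskip\noindent\emph{Gain of one derivative.}
Use \eqref{first} in \eqref{Duhamel}. By \eqref{group}, for $k\ge0$,
\begin{equation}\label{gain}
\|U(t)\|_{H^{k+1}}\lesssim1+\|f(t)\|_{H^k}+\int_0^t\big(\|f\|_{H^k}+\|Ff\|_{H^k}\big)\,ds ,
\end{equation}
where the norms of $f$ and $Ff$ are taken in $(x,v)$. For $k=0$ the right side is bounded, by Lemma \ref{energy}. With the Maxwell equations and Sobolev embedding we obtain
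\begin{equation}\label{H1}
\|U\|_{H^1}+\|\partial_tU\|_{L^2}+\|U\|_{L^4}\lesssim1 .
\end{equation}

\smallskip\noindent\emph{A logarithmic Lipschitz bound.}
We have $\cD(Ff)=f\,\cD F-F\,\nabla_v\cdot(Ff)$. In $a_2[\cD(Ff)]$, integrate the second term by parts in $v$. On the support of $f$,
\[
|\cD F|\lesssim1+|\nabla_{t,x}U|,\qquad|F|+|\nabla_vF|\lesssim1+|U| .
\]
Hence \eqref{H1} gives $\|w_2\|_{H^2}\lesssim1$. Also $\|a_2[Ff]\|_{H^2}\lesssim1$.

Let $K$ be the field \eqref{KS} of the splitting \eqref{second}. Then $K=K'-\Pi a_2[Ff]$, where
\[
K'=\big(\nabla\Delta^{-1}(\rho-\rho_0),\,0\big)+\Pi a_1[f] .
\]
The operators defining $K'$ have order $-1$, and $f$ is bounded with support in a fixed compact set. So $K'$ is bounded in the Zygmund space $B^1_{\infty,\infty}(\R^2)$. That is, $K'$ is bounded, and its dyadic piece at frequency $\lambda\ge1$ is $O(\lambda^{-1})$ in $L^\infty$. The kernels of these operators are smooth away from the origin, and $\supp\nabla\chi$ is at distance at least $\delta/2$ from the spatial support of $f$. It follows that $[M,\chi]K$ is bounded in $H^2$.

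By \eqref{Duhamel} and \eqref{group}, $U-\chi K$ is bounded in $H^2(\Omega)$. Since $H^2(\R^2)\subset B^1_{\infty,\infty}$, the field $\chi U$ is bounded in $B^1_{\infty,\infty}$. Use this for the frequencies below $e+\|U\|_{H^3}$, and the $H^3$ norm for the higher ones. The result is
\begin{equation}\label{log}
\|\chi U\|_{L^\infty}\lesssim1,\qquad\|\nabla(\chi U)\|_{L^\infty}\lesssim\log\big(e+\|U\|_{H^3}\big).
\end{equation}

\smallskip\noindent\emph{Higher norms.}
Fix $k\ge2$ and let $N(t)=e+\sup_{s\le t}\|f(s)\|_{H^k}$. Let $Z$ be the vector field $(\hat v,F)$ multiplied by $\chi(x)$ and by a cutoff in $v$ equal to $1$ for $|v|\le P+1$. Then $\partial_tf+Z\cdot\nabla_{x,v}f=0$, and $Z$ is divergence free near the support of $f$. We use the Gagliardo--Nirenberg product estimate
\[
\|\partial^\mu g\,\partial^\nu h\|_{L^2}\lesssim\|g\|_{L^\infty}\|h\|_{H^k}+\|g\|_{H^k}\|h\|_{L^\infty},\qquad|\mu|+|\nu|\le k .
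\]
With \eqref{log} it gives $\|Ff\|_{H^k}\lesssim N+\|U\|_{H^k}$. So \eqref{gain} and Gronwall's inequality yield $\|U(t)\|_{H^{k+1}}\lesssim N(t)$.

Now differentiate the transport equation up to $k$ times. The commutators are sums of products $\partial^\mu(\nabla Z)\,\partial^\nu f$ with $|\mu|+|\nu|\le k$. Therefore
\[
\frac d{dt}\|f\|_{H^k}\lesssim\|\nabla Z\|_{L^\infty}\|f\|_{H^k}+\|\nabla Z\|_{H^k}\|f\|_{L^\infty}\lesssim N\log N .
\]
Thus $N$ and $\|U\|_{H^{k+1}}$ are bounded on $[0,T_*)$. Take $k=4$ and apply Lemma \ref{local} at a time close to $T_*$.
\end{proof}

\section{Models with a Finite Field or a Vacuum Layer}\label{Finite}

The plasma never visits the region where the field is too strong, so the field can be truncated there.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, for each $T>0$ there is a time-independent external field in $C^\infty(\overline\Omega)$, of size at most $Ce^{CT}$, for which \eqref{Vlasov}--\eqref{Maxwell} has a unique confined smooth solution on $[0,T]$. The field depends on the data only through the quantities listed in Theorem \ref{main}.
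\end{corollary}

\begin{proof}
By \eqref{mainbound}, the solution of Theorem \ref{main} is supported in $\{d\ge\delta\}$ up to time $T$, with $\delta=C^{-1}e^{-CT}$. It therefore also solves the system with $\chi\Be$ in place of $\Be$.
\end{proof}

Next suppose that the plasma is confined to $\Omega$, while the Maxwell system is posed in a larger domain $G\supset\overline\Omega$. Definition \ref{def} and the conditions \eqref{data} are then understood with $U$ defined on $\overline G$. If $G=\R^2$, there is no boundary condition, and we only require that $U_0$ be smooth with $\dv E_0=\rho_0$.

\begin{theorem}\label{vacuum}
Assume \eqref{Bext} with $\alpha>2$, and let $0\le f_0\in C_c^\infty(\Omega\times\R^2)$. Let $G\supset\overline\Omega$ be either a smooth bounded domain with perfectly conducting boundary, or $\R^2$. For all smooth compatible $U_0$ there is a unique global confined smooth solution. If $G$ is bounded, it satisfies \eqref{mainbound}, with $C$ depending also on $G$.
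\end{theorem}

\begin{proof}
Let $G$ be bounded. Lemma \ref{confine} is unchanged. In the estimates for the fields, $d$ becomes the distance to $\partial G$, so $\delta$ can be a fixed number. Define $P$ as in Section \ref{Proof}, using the distance to $\partial\Omega$, and take
\[
\Lambda=P^\beta,\qquad\beta=\max\Big(\frac32,\frac\alpha{\alpha-1}\Big)<2 .
\]
Corollary \ref{force} and Lemma \ref{confine} give $P\lesssim e^{CT}P^{\beta/2}(\log P)^{1/2}$, which proves \eqref{mainbound}. Lemmas \ref{continue} and \ref{local} hold with the same proofs, with the cutoff $\chi$ still supported in $\Omega$.

For $G=\R^2$, note that the existence proof does not use the constraint $\dv E=\rho$, and that $\dv E-\rho$ is constant in time at each point. For large $R$, multiply $U_0$ by a cutoff equal to $1$ on $|x|\le R$ and supported in $|x|<2R$. Solve the problem in the disc of radius $2R$. The $L^2$ uniqueness estimate on truncated cones shows that, for $t<R-\sup_\Omega|x|$, increasing $R$ does not change the solution in $|x|+t<R$. These solutions patch together to a global one, and the same estimate gives uniqueness.
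\end{proof}

\section{A Model with Two Species}\label{Two}

For ions and electrons, with masses and charges normalized, we replace \eqref{Vlasov} by
\[
\partial_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm F\cdot\nabla_vf^\pm=0,
\]
and put $\rho=\int(f^+-f^-)\,dv$ and $j=\int\hat v(f^+-f^-)\,dv$.

\begin{theorem}
Theorems \ref{main} and \ref{vacuum} hold for this system, for any nonnegative $f_0^\pm\in C_c^\infty(\Omega\times\R^2)$.
\end{theorem}

\begin{proof}
The conserved energy contains $\iint\jv(f^++f^-)$, so Lemma \ref{energy} holds for each species. In Lemma \ref{confine} we use $p=JV\cdot\tau\pm\psi$. Let $P$ and $\delta$ refer to the union of the two supports. The splitting \eqref{uw} becomes
\[
u=m[f^+-f^-],\qquad w=-r[f^+-f^-]-(\nabla_vm)[F(f^++f^-)],
\]
and the terms of each species are estimated as in Lemma \ref{key}. Sections \ref{Free} and \ref{Wall} do not involve the sign of the charge. In Lemma \ref{continue} we likewise take the difference of the splittings of the two species, and add their Sobolev norms. The rest of the argument is unchanged.
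\end{proof}

\section{Appendix}

\begin{lemma}\label{cutoff}
Let $0<\delta\le1$ and $0<\varepsilon<\frac12$. Suppose that $h\in C_c^\infty(\Omega)$ is constant on $\{d\ge\delta\}$ and that $|h|+\delta|\nabla h|\lesssim1$. Then, for $g\in\dot H^{1/2}(\R^2)\subset L^4$,
\[
\|hg\|_{H^{1/2}(\R^2)}\lesssim\delta^{-\varepsilon}\|g\|_{\dot H^{1/2}} .
\]
\end{lemma}

\begin{proof}
Multiplication by a fixed cutoff equal to $1$ on $\Omega$ maps $\dot H^{1/2}$ to $H^{1/2}$. So we may suppose that $g$ is supported in a fixed disc, and use its $H^{1/2}$ norm. Extend $d(x)=\dist(x,\partial\Omega)$ to $\R^2$. Then
\[
\int\frac{|h(x)-h(y)|^2}{|x-y|^3}\,dy\lesssim\frac1{\delta+d(x)}\le\frac{\delta^{-2\varepsilon}}{d(x)^{1-2\varepsilon}} .
\]
Indeed, $|h(x)-h(y)|\lesssim\min(1,|x-y|/\delta)$ everywhere, and if $d(x)>2\delta$ then $h$ is constant on the disc of radius $d(x)/2$ about $x$. The double integral formula for the $H^{1/2}$ norm now gives
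\[
\|hg\|_{H^{1/2}}^2\lesssim\|g\|_{H^{1/2}}^2+\delta^{-2\varepsilon}\int|g|^2d^{-(1-2\varepsilon)}\,dx .
\]
On a smooth bounded domain, Hardy's inequality $\|d^{-s}g\|_{L^2}\le C\|g\|_{H^s}$ holds for $0<s<\frac12$ \cite[Chapter 1, \S11]{LM}. Apply it with $s=\frac12-\varepsilon$ on both sides of $\partial\Omega$.
\end{proof}

\begin{lemma}\label{local}
Let $\Be\in C^\infty(\Omega)$, and let the data be as in Theorem \ref{main}. A confined smooth solution exists on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of $\Omega$, $\Be$, the $H^4$ norms of the data, and a compact subset of $\Omega\times\R^2$ containing $\supp f_0$. The conditions \eqref{data} persist in time, and confined smooth solutions are unique.
\end{lemma}

\begin{proof}
We use the usual iteration, starting from $U^0=e^{tM}U_0$. Given $U^n$, solve \eqref{Vlasov} by characteristics to get $f^{n+1}$, and set
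\[
U^{n+1}(t)=e^{tM}U_0-\int_0^te^{(t-s)M}(j^{n+1}(s),0)\,ds .
\]
Particles move at speed less than one. For a short time their positions therefore stay in a fixed compact subset of $\Omega$, where $\Be$ is smooth. In particular $(j^{n+1},0)\in\mathcal X^k$ for all $k$. The momenta grow by at most $\int_0^t\|U^n\|_{L^\infty}$. While they are bounded, \eqref{group} and the standard commutator estimate give
\begin{align*}
\|U^{n+1}(t)\|_{H^k}&\le C_k\|U_0\|_{H^k}+C_k\int_0^t\|f^{n+1}\|_{H^k}\,ds,\\
\frac d{dt}\|f^{n+1}\|_{H^k}&\le C_k(1+\|U^n\|_{C^1})\|f^{n+1}\|_{H^k}\\
&\qquad+C_k(1+\|U^n\|_{H^k})\|f^{n+1}\|_{C^1}.
\end{align*}
Since $H^4\subset C^1$ in dimensions two and four, the case $k=4$ gives uniform bounds on an interval $[0,T_0]$ of the stated kind. For $k>4$ the inequalities are then linear, so they give uniform bounds on the same interval.

Two solutions $f,f'$ of the transport equation with fields $U,U'$ satisfy
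\[
\frac d{dt}\|f-f'\|_{L^2}\le C\|\nabla_vf'\|_{L^\infty}\|U-U'\|_{L^2}.
\]
Together with the unitarity of $e^{tM}$, this proves convergence of the iteration in $L^2$, and also uniqueness. By interpolation the iteration converges in every $H^k$. Hence $U(t)\in\mathcal X^k$ for all $k$, and the equations give smoothness in time. Finally $\partial_t(\dv E-\rho)=0$ by the continuity equation.
\end{proof}

\end{document}
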